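\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\o{\omega}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{A short proof of the M\"obius characterization of minimal three dimensional Wintgen ideal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie, Li, Ma and Wang proved that a three dimensional Wintgen ideal submanifold of $\mathbb{S}^5$ with non-integrable canonical distribution is M\"obius equivalent to a minimal submanifold of a space form exactly when an invariant 1-form $\o$ is closed. We give a short, self-contained proof. Exactly one line in Lorentz space is orthogonal to the mean curvature spheres and to their first two derivatives, and one exterior differentiation shows that this line is constant if and only if $d\o=0$.
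\end{abstract}

\section{Introduction}

For a submanifold of a space form of curvature $c$, the normalized scalar curvature $s$, the mean curvature vector $H$ and the normal scalar curvature $s_N$ satisfy the DDVV inequality
\[
s\le c+\|H\|^2-s_N .
\]
It goes back to Wintgen \cite{Wintgen} for surfaces in $\mathbb{R}^4$. The general case was conjectured in \cite{DDVV} and settled by Ge and Tang \cite{GT} and by Lu \cite{Lu}. A submanifold on which equality holds everywhere is called \emph{Wintgen ideal}. In dimension three and codimension two this means, by \cite{GT}, that at each point there are orthonormal tangent and normal bases $\{e_1,e_2,e_3\}$ and $\{n_1,n_2\}$ in which the trace-free parts of the two shape operators are
\begin{equation}\label{form}
\begin{pmatrix}0&\mu_0&0\\ \mu_0&0&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}\mu_0&0&0\\ 0&-\mu_0&0\\0&0&0\end{pmatrix}.
\end{equation}
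The condition is conformally invariant \cite{DT}. Away from umbilic points it determines the \emph{canonical distribution} $\mathbb{D}=\mathrm{Span}\{e_1,e_2\}$. The integrable case is described by the following result, which we quote only as background.

\medskip\noindent
{\bf Theorem A (Li--Ma--Wang \cite{LMW}):}
\emph{An umbilic-free Wintgen ideal submanifold of dimension at least three with integrable $\mathbb{D}$ is, locally and up to a M\"obius transformation, a cone, a cylinder or a rotational submanifold built on a minimal Wintgen ideal surface in a space form.}

\medskip
In the non-integrable case Xie, Li, Ma and Wang introduced a M\"obius invariant 1-form $\o$, recalled in \eqref{omega} below, and used it to recognize the minimal examples.

\medskip\noindent
{\bf Theorem B (Xie--Li--Ma--Wang \cite{XLMW}):}
\emph{Let $x:M^3\to\mathbb{S}^5$ be a connected, umbilic-free Wintgen ideal submanifold with non-integrable $\mathbb{D}$. Then $d\o=0$ if and only if $x$ is M\"obius equivalent to a minimal Wintgen ideal submanifold of a five dimensional space form.}

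\medskip
As in \cite[Section~4]{XLMW}, non-integrability is required at every point; this is what allows $\o$ to be defined. In Section~4 we prove Theorem~B in its full form \cite[Theorem~4.3]{XLMW}, which contains a third equivalent condition and identifies the space form.

The proof in \cite{XLMW} first computes the covariant derivatives of the M\"obius second fundamental form and several components of the Blaschke tensor. It then passes to a second moving frame and extracts eight scalar identities from the integrability conditions of that frame. The three space forms are treated in turn, and the converse needs a separate computation.

Our argument needs none of these steps. Minimality in some space form means that a constant vector is orthogonal to the mean curvature spheres. Such a vector is also orthogonal to their first and second derivatives, and this leaves a single line $\mathbb{R}P$ at each point. When $P$ is normalized against the canonical lift $Y$, we have $\o=\<P,dY\>$. The converse is then immediate, and the direct implication follows by applying $d$ once to $dP+\o P$.

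Several ingredients come from earlier work, although we prove all of them here. Lemma~\ref{lem-minimal} is classical. Formula \eqref{dxi} is from \cite{XLMW}. The shape of its derivative was noted in \cite{LMWX}, and explicit coefficients are stated in \cite{MX} with the computation omitted. Up to sign, $P$ is the vector $\hat FY-\hat Y$ which appears late in the proof in \cite{XLMW}. Our contribution is to characterize $P$ from the outset by orthogonality, and to replace the analysis of the integrability conditions by the two identities \eqref{key}.

Later work includes a coarse classification in arbitrary dimension \cite{XLMW2}, of which we have seen only the abstract, and local parametrizations in dimension at least four \cite{DV}. We know of no proof of Theorem~B other than the original one.

\section{The light-cone model and minimal submanifolds}

We use Wang's frame \cite{Wang}, with indices $1\le j,k\le3$ and $1\le r,s\le2$. Points of $\mathbb{S}^5$ are null lines in the Lorentz space $\mathbb{R}^7_1$, and M\"obius transformations are induced by $O(6,1)$. The Lorentz product $\<\,,\>$ is extended complex bilinearly.

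Let $x:M^3\to\mathbb{S}^5$ be a connected umbilic-free immersion, with orthonormal normal frame $\{n_r\}$, second fundamental form $h^r_{jk}$ and mean curvatures $H^r$. The canonical lift and the mean curvature spheres are
\[
Y=\rho(1,x),\quad \rho^2=\tfrac32\sum_{j,k,r}(h^r_{jk}-H^r\delta_{jk})^2,
\qquad \xi_r=(H^r,\,n_r+H^rx).
\]
Take an orthonormal frame $\{E_j\}$ of the M\"obius metric $\mathrm{g}=\<dY,dY\>$, with dual forms $\o_j$, and put $Y_j=E_j(Y)$. The vectors $Y_j,\xi_r$ are orthonormal and orthogonal to $Y$. Let $N$ be the null vector orthogonal to them with $\<N,Y\>=1$. The structure equations are
\begin{equation}\label{structure}
\begin{aligned}
dY&=\textstyle\sum_j\o_jY_j,\\
dN&=\textstyle\sum_{j,k}A_{jk}\o_jY_k+\sum_{j,r}C^r_j\o_j\xi_r,\\
dY_j&=\textstyle-\sum_kA_{jk}\o_kY-\o_jN+\sum_k\o_{jk}Y_k+\sum_{k,r}B^r_{jk}\o_k\xi_r,\\
d\xi_r&=\textstyle-\sum_jC^r_j\o_jY-\sum_{j,k}B^r_{jk}\o_jY_k+\sum_s\theta_{rs}\xi_s.
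\end{aligned}
\end{equation}
Here $A_{jk}=A_{kj}$, and $B^r_{jk}=\rho^{-1}(h^r_{jk}-H^r\delta_{jk})$ is trace-free. The forms $\o_{jk}$ and $\theta_{rs}$ are skew, and $d\o_j=\sum_k\o_{jk}\wedge\o_k$. The covariant derivatives of $C^r_j$ are defined by
\begin{equation}\label{covariant}
\textstyle\sum_kC^r_{j,k}\o_k=dC^r_j+\sum_kC^r_k\o_{kj}+\sum_sC^s_j\theta_{sr}.
\end{equation}

For a non-zero $e\in\mathbb{R}^7_1$, the section
\[
\mathbb{Q}_e=\{y:\<y,y\>=0,\ \<y,e\>=1\}
\]
of the light cone is a space form of curvature $-\<e,e\>$; for space-like $e$ it consists of two copies of hyperbolic space. The usual conformal models of $\mathbb{S}^5$, $\mathbb{R}^5$ and $\mathbb{H}^5$ are of this kind, and $O(6,1)$ is transitive on the non-zero vectors with a given value of $\<e,e\>$. Thus $x$ is M\"obius equivalent to a minimal submanifold of a space form of curvature $c$ precisely when, for some $e$ with $\<e,e\>=-c$, the function $\<Y,e\>$ has no zeros and $Y/\<Y,e\>$ is minimal in $\mathbb{Q}_e$.

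\begin{lemma}\label{lem-minimal}
Suppose that $f=\<Y,e\>$ has no zeros. Then $y=Y/f$ is minimal in $\mathbb{Q}_e$ if and only if $\<\xi_1,e\>=\<\xi_2,e\>=0$.
\end{lemma}

\begin{proof}
The vectors $\nu_r=\xi_r-\<\xi_r,e\>y$ are orthonormal and orthogonal to $y$, $e$ and $dy$. So they form a normal frame of $y$ in $\mathbb{Q}_e$. By \eqref{structure}, the second fundamental form is
\[
-\<d\nu_r,dy\>=\frac1f\sum_{j,k}B^r_{jk}\o_j\o_k+\<\xi_r,e\>\<dy,dy\>.
\]
The first term is trace-free, so the mean curvatures are $\<\xi_r,e\>$.
\end{proof}

\section{The mean curvature spheres of a Wintgen ideal submanifold}

Now let $x$ be Wintgen ideal. By \eqref{form} we can choose local frames in which $\mathbb{D}=\mathrm{Span}\{E_1,E_2\}$ and
\begin{equation}\label{B}
\sum_{j,k}(B^2_{jk}+iB^1_{jk})\o_j\o_k=\mu\varphi^2,
\qquad \varphi=\o_1+i\o_2,\quad \mu=\frac1{\sqrt6}.
\end{equation}
We will repeatedly use the following fact, on $TM$ or on $\mathbb{D}$: \emph{a 1-form $\gamma$ with $\gamma\wedge\varphi=0$ is a multiple of $\varphi$, and so it vanishes if it is real or purely imaginary.}

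In the notation of \cite{XLMW}, set
\[
U=-\frac{C^1_1}{\mu},\qquad V=\frac{C^1_2}{\mu},\qquad
L=\o_{13}(E_2),\qquad G=\frac{C^1_{1,1}-C^1_{2,2}}{2\mu}.
\]
We also put
\[
a=V-iU,\qquad Z=Y_1+iY_2,\qquad \xi=\frac{\xi_2+i\xi_1}{\mu},\qquad \eta=Z+aY.
\]
The real and imaginary parts of $\xi$ and $\eta$ span a space-like 4-space. Its orthogonal complement $W$ is a Lorentz 3-space, and
\begin{equation}\label{W}
W\cap Y^\perp=\mathrm{Span}\{Y,Y_3\}.
\end{equation}

\begin{lemma}\label{lem-derivatives}
We have
\begin{equation}\label{dxi}
d\xi=-\varphi\,\eta+i\theta_{12}\,\xi .
\end{equation}
The component of $d\eta$ in $W\otimes\mathbb{C}$ has the form $\varphi\,\zeta$, where
\begin{equation}\label{zeta}
\<\zeta,Y\>=-1,\qquad \Im\zeta=GY-LY_3 .
\end{equation}
Moreover, $d\o_3(E_1,E_2)=2L$.
\end{lemma}

\begin{proof}
By \eqref{structure} and \eqref{B},
\[
d\xi=-\gamma Y-\varphi Z+i\theta_{12}\xi,\qquad
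\gamma=\mu^{-1}\textstyle\sum_j(C^2_j+iC^1_j)\o_j .
\]
Apply $d$ and pair with $Z$. Since $Z$ is orthogonal to $Y,Z,dZ,\xi$ and $d\xi$, all that remains is $\gamma\wedge\<dY,Z\>=\gamma\wedge\varphi=0$. So $\gamma$ is a multiple of $\varphi$, and its imaginary part shows that $\gamma=a\varphi$. This proves \eqref{dxi}. Differentiating \eqref{dxi} gives
\begin{equation}\label{ddxi}
\varphi\wedge d\eta=(d\varphi-i\theta_{12}\wedge\varphi)\,\eta-i\,d\theta_{12}\,\xi .
\end{equation}
The right side has no component in $W\otimes\mathbb{C}$, so that of $d\eta$ is $\varphi\zeta$ for some $\zeta$. Pairing $d\eta$ with $Y,Y_3\in W$, we get
\[
\<\zeta,Y\>\varphi=-\<\eta,dY\>=-\varphi,\qquad
\<\zeta,Y_3\>\varphi=\o_{13}+i\o_{23}+a\o_3 .
\]
Hence $\<\zeta,Y\>=-1$ and $\Im\<\zeta,Y_3\>=\o_{23}(E_1)=-\o_{13}(E_2)=-L$. It follows that $d\o_3(E_1,E_2)=\o_{13}(E_2)-\o_{23}(E_1)=2L$. By \eqref{W} it also follows that $\Im\zeta=G'Y-LY_3$, where $G'=\Im\<\zeta,N\>$.

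It remains to check that $G'=G$, and for this we restrict all forms to $\mathbb{D}$. Since $\<\eta,\eta\>=0$ and $\<\eta,\bar\eta\>=2$, we have $d\eta\equiv\varphi\zeta+\kappa\eta$ modulo $\xi_1,\xi_2$, with $\kappa$ purely imaginary. On $\mathbb{D}$ we have $d\varphi=-i\o_{12}\wedge\varphi$, so the $\eta$-component of \eqref{ddxi} reads $(\kappa-i\o_{12}-i\theta_{12})\wedge\varphi=0$. Therefore $\kappa=i(\o_{12}+\theta_{12})$. Now differentiate $\<\eta,N\>=a$:
\[
\<\zeta,N\>\varphi=da-ia(\o_{12}+\theta_{12})-\<\eta,dN\>
=\sum_{k}\Big(\frac{C^1_{2,k}+iC^1_{1,k}}{\mu}-A_{k1}-iA_{k2}\Big)\o_k .
\]
The last step uses \eqref{covariant} with $C^2_1=C^1_2$, $C^2_2=-C^1_1$ and $C^1_3=0$, which are contained in $\gamma=a\varphi$. Evaluation on $E_1$ and on $E_2$ gives
\[
G'=C^1_{1,1}/\mu-A_{12},\qquad G'=A_{21}-C^1_{2,2}/\mu .
\]
The average of these two equations is $G'=G$.
\end{proof}

Thus non-integrability of $\mathbb{D}$ means $L\neq0$, which we assume from here on. With $\lambda=G/L$, the objects introduced in \cite{XLMW} are
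\begin{gather}
\o=-V\o_1+U\o_2+\lambda\o_3,\label{omega}\\
\hat Y=N-VY_1+UY_2+\lambda Y_3-\tfrac12(U^2+V^2+\lambda^2)Y,\qquad
\hat F=\<E_1(\hat Y),\Re\eta\>.\notag
\end{gather}
Directly from these formulas, $\hat Y$ is a null vector in $W$ with $\<\hat Y,Y\>=1$ and $\<\hat Y,dY\>=\o$.

\begin{lemma}\label{lem-P}
The real vectors orthogonal to $\xi_1,\xi_2$ and to all their first and second derivatives are exactly the multiples of $P=\hat Y-\hat FY$. This vector satisfies
\begin{equation}\label{P}
\<P,Y\>=1,\qquad \<P,dY\>=\o,\qquad \<P,P\>=-2\hat F .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-derivatives}, the vectors in question are those in $W$ that are orthogonal to $\Re\zeta$ and $\Im\zeta$. These two vectors are independent, by \eqref{zeta} and $L\ne0$, so we obtain a line. Next, $\<\hat Y,\Im\zeta\>=G-L\lambda=0$ and $\<d\hat Y,\eta\>=-\<\hat Y,\zeta\>\varphi$. Hence $\<\hat Y,\zeta\>=-\hat F$, and so $\<P,\zeta\>=0$. The identities \eqref{P} follow from those for $\hat Y$.
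\end{proof}

The line $\mathbb{R}P$ and the normalization $\<P,Y\>=1$ do not involve a choice of frames. Consequently $P$, $\o$, $\hat F$ and $\hat Y$ are defined on all of $M$.

\section{Characterization of the minimal examples}

\begin{theorem}\label{thm-main}
For a connected, umbilic-free Wintgen ideal submanifold $x:M^3\to\mathbb{S}^5$ with $L\neq0$, the following are equivalent:

(1) $d\o=0$.

(2) The correspondence $Y\to\hat Y$ is conformal, possibly degenerate; that is, $\<d\hat Y,d\hat Y\>$ is pointwise a multiple of $\mathrm{g}$.

(3) $x$ is M\"obius equivalent to a minimal Wintgen ideal submanifold of a five dimensional space form.

\noindent
When they hold, $\o$ is exact, and the curvature of the space form has the sign of $\hat F$. So one obtains $\mathbb{S}^5$, $\mathbb{R}^5$ or $\mathbb{H}^5$ according as $\hat F>0$, $\hat F\equiv0$ or $\hat F<0$.
\end{theorem}

\begin{proof}
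\emph{(3)$\Rightarrow$(1).} By Lemma~\ref{lem-minimal}, some constant vector $e\ne0$ is orthogonal to $\xi_1,\xi_2$, and hence to all their derivatives. By Lemma~\ref{lem-P}, $e=fP$, where $f=\<Y,e\>$ has no zeros. Therefore
\[
\o=\<P,dY\>=d\log|f| .
\]
The curvature of $\mathbb{Q}_e$ is $-\<e,e\>=2f^2\hat F$, which also proves the final assertions.

\smallskip
\emph{(1)$\Rightarrow$(3).} Since $P$ is orthogonal to $\xi,\eta,d\xi$ and $d\eta$, the form $dP$ takes values in $W$. Also $\<dP,Y\>=-\o$ by \eqref{P}. So \eqref{W} gives real 1-forms $\alpha,\beta$ with
\begin{equation}\label{dP}
dP+\o P=\alpha Y+\beta Y_3 .
\end{equation}
Applying $d$, we get
\[
d\o\,P-\o\wedge dP=d\alpha\,Y-\alpha\wedge dY+d\beta\,Y_3-\beta\wedge dY_3 .
\]
Pair this with $Y$ and with $\eta$. We have $\<dY_3,Y\>=-\o_3$ and $\<dY_3,\eta\>=-\ell\varphi$, where $\ell=\<\zeta,Y_3\>$. The result is
\begin{equation}\label{key}
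d\o=\beta\wedge\o_3,\qquad (\ell\beta-\alpha)\wedge\varphi=0 .
\end{equation}
By the second identity, $\ell\beta-\alpha$ is a multiple of $\varphi$ and so vanishes on $E_3$. Its imaginary part is $-L\beta$, whence $\beta(E_3)=0$. The first identity now shows that
\begin{equation}\label{beta}
d\o=0\quad\Longleftrightarrow\quad\beta=0 .
\end{equation}

Assume (1). Then $\beta=0$, so $\alpha\wedge\varphi=0$, and the real form $\alpha$ vanishes too. Thus $dP=-\o P$, and the line $\mathbb{R}P$ is constant on $M$. A constant generator $e$ of this line is orthogonal to $\xi_1,\xi_2$, and $\<Y,e\>$ has no zeros because $\<Y,P\>=1$. By Lemma~\ref{lem-minimal}, $Y/\<Y,e\>$ is minimal in $\mathbb{Q}_e$. Its second fundamental form is proportional to $B^r_{jk}$, so it is Wintgen ideal.

\smallskip
\emph{(1)$\Leftrightarrow$(2).} Since $\hat Y=P+\hat FY$, equation \eqref{dP} gives
\[
d\hat Y+\o\hat Y\equiv\hat F\,dY+\beta Y_3 \pmod Y.
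\]
As $Y$ and $\hat Y$ are null, this yields
\[
\<d\hat Y,d\hat Y\>=\hat F^2(\o_1^2+\o_2^2)+(\hat F\o_3+\beta)^2 .
\]
Because $\beta(E_3)=0$, the values of this form on $E_1,E_2,E_3$ are $\hat F^2+\beta(E_1)^2$, $\hat F^2+\beta(E_2)^2$ and $\hat F^2$. So it is a multiple of $\mathrm{g}$ if and only if $\beta=0$, and \eqref{beta} completes the proof.
\end{proof}

\begin{remark}
The computation $G'=G$ in Lemma~\ref{lem-derivatives} serves only to match the explicit formula \eqref{omega} of \cite{XLMW}. If one defines $P$ by the orthogonality in Lemma~\ref{lem-P} together with $\<P,Y\>=1$, and sets $\o=\<P,dY\>$, then that computation can be left out. Neither the Blaschke tensor $A_{jk}$ nor the derivatives $C^r_{j,k}$ then enter the proof.
\end{remark}

\end{document}
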